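# An exactly optimal adaptive enrichment design and the value of aggregate historical data

Claude

*Autonomous unpublished manuscript*

## Abstract

Adaptive enrichment trials steer recruitment toward subgroups that appear to benefit, and historical summaries are increasingly used to strengthen them. What these devices can achieve has mostly been studied within restricted families of designs. We solve the design problem exactly for normal outcomes, for any number of subgroups, over all adaptive designs with a given maximum sample size and Type I error. Always enrolling from the subgroup with the largest likelihood ratio is optimal for detecting benefit and for naming a subgroup that benefits, however many subgroups benefit. The resulting design controls the familywise error rate strongly outside an indifference zone. Its power is the exact maximin value, has a closed form, and depends on the subgroup structure only through the fraction of the population that benefits. We then determine the value of a historical average treatment effect. It cannot improve the enrollment rule, but through the final test it can strictly increase average power with no error inflation at any level of bias. Under a bound on the bias, the maximin design borrows with an explicit fixed weight.

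## 1 Introduction

A treatment that helps only some patients is easily missed by a trial powered for the average treatment effect (ATE). Maleyeff, Golchi and Moodie (2026) address this by combining adaptive enrichment with a normalized power prior (NPP) on published summaries, and their simulations show higher power to find the subgroup that benefits. Two questions follow. What is the best that any enrichment design can do? How much does aggregate historical information add to that best design?

Adaptive enrichment designs change eligibility as outcomes accrue (Simon and Simon, 2013). Optimal versions have been computed for two subpopulations and two stages, by linear programming (Rosenblum, Fang and Liu, 2020) and by Bayesian decision analysis (Burnett and Jennison, 2021). These solutions are numerical, and they do not bound what further interim analyses could achieve.

For borrowing, Kopp-Schneider, Calderazzo and Wiesenfarth (2020) showed that external data cannot increase power under strict Type I error control when a uniformly most powerful test exists. An enrichment trial generally has no such test, and its sampling rule is part of the problem. Their theorem therefore does not settle the second question.

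The closest exact results concern search for a single signal known to be present in one of several channels. Following the leader goes back to Posner and Rumsey (1966) and Zigangirov (1966). With a fixed budget it maximizes the chance of locating the signal, as shown by Castañon (1995) for symmetric noise and by Doerks, Ekström and Tolonen-Weckström (2026) for Brownian motion. For expected search time it is optimal from a uniform prior (Simchi, Kochman and Sabag, 2026) but not from every prior (Ernst, Rogers and Zhou, 2020). The single-signal selection case of our Theorem 1(a) can be deduced from the fixed-budget results, by treating the null hypothesis as an extra channel. For testing whether any of several signals is present, Castro (2014) gave upper and lower bounds on the risk of adaptive sampling.

In this article, we allow any number of subgroups to benefit, including none, and impose frequentist error constraints. The contribution has three parts. First, we prove a Neyman–Pearson lemma that optimizes enrollment and the final test together (Section 2.3). Second, we obtain the exact maximin power over composite hypotheses, which gives the smallest sample size that any design can use (Section 2.4). Third, we derive the optimal use of historical summaries (Section 2.5). Sections 2.6 and 2.7 treat identification of the full effective subspace for a binary biomarker, and patient-level implementation. Sections 3 and 4 give numerical consequences, and Section 5 discusses limitations.

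## 2 Methods

### 2.1 Probability Model

There are $K$ disjoint subgroups with prevalences $\rho_k>0$ and treatment effects $\gamma_k$. Effects are measured in units of the clinically relevant effect $\Delta$. Outcomes are normal with known variance $\sigma^2$, and we observe treatment–control differences in at most $N$ pairs. The total information is
$$T=N\Delta^2/(2\sigma^2).$$
At information time $t$, let $n_k(t)$ be the information spent in subgroup $k$. Let $y_k(t)$ be that subgroup's log-likelihood ratio for $\gamma_k=1$ against $\gamma_k=0$.

We use the Brownian formulation, which permits any number of interim analyses. A **design** consists of a filtered probability space with measure $P_0$, carrying:

- continuous, nondecreasing, adapted processes $n_k\ge 0$ with $\sum_k n_k(t)=t$;
- orthogonal continuous martingales $W_k$ with $W_k(0)=0$ and $\langle W_k\rangle=n_k$;
- a stopping time $\tau\le T$ and an $\mathcal F_\tau$-measurable decision $D\in\{0,1,\dots,K\}$.

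Here $D=k$ claims benefit in subgroup $k$, and $D=0$ makes no claim. We put $y_k=W_k-n_k/2$ and
$$\frac{dP_\gamma}{dP_0}=\exp\sum_k\Big\{\gamma_ky_k(T)+\tfrac12\gamma_k(1-\gamma_k)n_k(T)\Big\}.\tag{1}$$
Under $P_\gamma$, $y_k$ has drift $(\gamma_k-\frac12)\,dn_k$.

Every adaptive trial in the normal model is such a design, because each batch of data is a Brownian increment. A trial that stops early is continued arbitrarily and the extra data are ignored. Our upper bounds therefore hold exactly at every sample size.

For a vector $z$ and $S\subseteq\{1,\dots,K\}$, write $z_S=\sum_{k\in S}z_k$. Let $P_S$ denote the configuration with $\gamma_k=1$ on $S$ and $\gamma_k=0$ elsewhere. Its density is $e^{y_S(T)}$. We use four operating characteristics:

| Quantity | Definition |
|---|---|
| Type I error | $P_0(D\ne0)$ |
| False-claim probability | $P_\gamma(D\neq0,\ \gamma_D\le0)$ |
| Power | $P_\gamma(D\ne0)$ |
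| Selection power | $P_\gamma(D\ne 0,\ \gamma_D>0)$ |

When one subgroup benefits, selection power is the generalized power used by Maleyeff et al. Guarantees will be proved on
$$\Theta=\{\gamma:\text{ for each }k,\ \gamma_k\le0\text{ or }\gamma_k\ge1\},$$
which contains the whole null hypothesis $H_0:\gamma_k\le0$ for all $k$.

### 2.2 Trial Design

Given head starts $\theta\in\mathbb R^K$, the **leader rule** proceeds as follows.

1. **Rank the subgroups** by $z_k=\theta_k+y_k$.
2. **Enroll** from the subgroup with the largest $z_k$, called the leader.
3. **Test** at the end of the trial. If the test rejects, claim benefit in the leader.

The **prevalence-weighted leader rule** ranks by $y_k/\rho_k$ instead. The two rules agree when $\theta=0$ and prevalences are equal. Both are described by
$$U_t=\sum_ky_k(t),\qquad I_t=-\min_{r\le t}U_r,\qquad X_t=U_t+I_t .$$
Under $P_0$, $U$ is a Brownian motion with drift $-\frac12$ for every design.

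To construct the rules in continuous time, work under $P_*$, the law with every $\gamma_k=\frac12$. Take Walsh's Brownian motion on $K$ rays (Barlow, Pitman and Yor, 1989). This Markov process has as its radial part a reflecting Brownian motion $X=U+I$, whose excursions are assigned independently to ray $k$ with probability $\rho_k$. Let $x_k$ equal $X$ on ray $k$ and $0$ otherwise. Then
$$y_k:=x_k-\rho_kI=\int1\{x_k>0\}\,dU,\qquad n_k:=\int1\{x_k>0\}\,dt\tag{2}$$
is the prevalence-weighted rule. The measures $P_\gamma$ are obtained from $P_*$ by (1).

With head starts, run the equal-weight version on the subgroups tied for the lead, and add each further subgroup when their common level falls to its $\theta_k$. Let $m(i)\le\max_k\theta_k$ solve $\sum_k(\theta_k-m)^+=i$. Let $\Psi_\theta(x,i)$ be the vector $(\theta_k\wedge m(i))_k$ with $x$ added to a largest coordinate. Then
$$z(t)\text{ is a permutation of }\Psi_\theta(X_t,I_t).\tag{3}$$
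Doerks et al. (2026) use an equivalent representation by perturbed Brownian motion. For symmetric $G$, define
$$Q_tG(\theta)=E_0\,G(\Psi_\theta(X_t,I_t)).$$

### 2.3 Optimal Enrollment

Fix $\theta$ and numbers $a_s,b_s\ge0$ for $1\le s\le K$, not all zero. Consider the weighted power
$$J=\sum_{S\ne\emptyset}e^{\theta_S}\big\{a_{|S|}P_S(D\in S)+b_{|S|}P_S(D\ne0)\big\}.$$
Define
$$F_k(z)=\sum_{S\ni k}a_{|S|}e^{z_S}+\sum_{S\neq\emptyset}b_{|S|}e^{z_S},\qquad F=\max_kF_k.$$

**Theorem 1 (Neyman–Pearson lemma for enrichment trials).**

(a) *Let $0<\alpha<1$. Follow the leader until $T$ and claim the leader if $F(z(T))>\lambda$, with $\lambda$ chosen to give Type I error $\alpha$. This design maximizes $J$ among all designs with Type I error at most $\alpha$.*

(b) *Fix analysis times $0<t_1<\dots<t_L=T$ and $\lambda,\eta\ge 0$. Define*
$$G_L=(F-\lambda)^+,\qquad G_l=\{Q_{t_{l+1}-t_l}G_{l+1}-\eta(t_{l+1}-t_l)\}^+\quad(l<L).$$
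*Follow the leader, stop with no claim at the first $t_l$ with $G_l(z(t_l))=0$, and claim the leader if there is no such $t_l$. This design maximizes*
$$J-\lambda P_0(D\ne0)-\eta E_0\tau$$
*among designs that stop only at these times and make claims only at $T$.*

(c) *For both designs, the false-claim probability at every $\gamma\in\Theta$ is at most the Type I error.*

The proof is in Appendix A.

The enrollment rule does not depend on $T$, $\alpha$, $a$ or $b$. One rule thus serves every sample size, both power criteria, and every number of benefiting subgroups. Part (b) is a multi-subgroup counterpart of Simon's (1989) criterion: no competitor in that class has higher $J$ without higher Type I error or a larger expected sample size under the null. By part (c), strong familywise control on $\Theta$ costs nothing.

### 2.4 Exact Maximin Power

For $0<p\le1$, let $\Theta_p$ consist of those $\gamma\in\Theta$ for which the subgroups with $\gamma_k\ge1$ have total prevalence at least $p$. Let $\phi_t$ be the $N(0,t)$ density and $\Phi$ the standard normal distribution function. Put
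$$g_t(\zeta)=\frac{2\zeta}{t}\phi_t(\zeta-t/2),\qquad j_c(\zeta)=\min\Big\{\zeta,\frac{(\zeta-c)^+}{1+p}\Big\}.$$
Define $c$, and then $\Pi=\Pi(\alpha,T,p)$, by
$$\alpha=\int_0^\infty g_T(\zeta)e^{-\zeta}\big(e^{j_c(\zeta)}-1\big)d\zeta,\qquad \Pi=\int_0^\infty g_T(\zeta)\big(1-e^{-pj_c(\zeta)}\big)d\zeta.\tag{4}$$

**Theorem 2 (Exact maximin selection power).**

(a) *For any $K$ and any prevalences, use the prevalence-weighted leader rule and claim the leader if*
$$X_T-pI_T>c.\tag{5}$$
*The false-claim probability is at most $\alpha$ throughout $\Theta$. The selection power is at least $\Pi$ throughout $\Theta_p$.*

(b) *Let prevalences be equal and $p=s/K$. Every design with Type I error at most $\alpha$ has selection power at most $\Pi$ on average over the configurations $P_S$ with $|S|=s$. Hence $\Pi$ is the exact maximin selection power over $\Theta_p$.*

(c) *We have $c\ge0$ exactly when $\alpha\le1-\Pi$. In that case, with $\kappa=(1-p)/(1+p)$,*
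$$\alpha=\Phi\Big(-\frac{\sqrt T}2-\frac c{\sqrt T}\Big)+e^{-c/(1+p)}\Upsilon,\qquad \Pi=\Phi\Big(\frac{\sqrt T}2-\frac c{\sqrt T}\Big)-e^{pc/(1+p)}\Upsilon,$$
*where*
$$\Upsilon=\kappa\exp\Big\{-\frac{pT}{2(1+p)^2}\Big\}\,\Phi\Big(\frac{\kappa\sqrt T}2-\frac c{\sqrt T}\Big).$$

The proof is in Appendix B.

The value does not involve $K$. Finding one of five benefiting subgroups among ten needs exactly as many patients as finding one among two. At the least favorable configurations, $p$ is the ATE in units of $\Delta$, so the ATE alone determines the optimal test and sample size. When $p=1$, (5) is the ordinary $z$-test.

**Corollary 1 (Exact detection risk).** *Let $p=s/K$ and $\Lambda=e^{-pI_T}(pe^{X_T}+1-p)$. Over all designs,*
$$\min\Big\{P_0(D\ne0)+\max_{|S|=s}P_S(D=0)\Big\}=E_0\min(1,\Lambda).$$

This is the exact value of the minimax risk that Castro (2014) bounded below by $\frac12e^{-pT/2}$.

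### 2.5 Borrowing Aggregate Historical Data

Let $H$ be historical information, independent of the noise in the current trial. A **borrowing design** is a design chosen measurably according to $H$. Write $\alpha(H)$ for its conditional Type I error.

A prior on nonempty $S$ and a model for $H$ give a posterior $\pi(S\mid H)$. The **assurance** is the probability that $D\in S$ under this joint model. We require
$$\pi(S\mid H)=a_{|S|}(H)\,e^{\theta_S(H)}.\tag{6}$$
For $K=2$, every posterior that gives positive mass to both singletons has this form, whatever the summary, prevalences or discounting. For general $K$, (6) holds with $\theta=0$ when the prior is exchangeable and $H$ estimates the ATE under equal prevalences. This includes discounting by an NPP. Independent subgroup-specific estimates can be added through $\theta$.

In parts (b) and (c) below, prevalences are equal and
$$H\sim N\Big(K^{-1}\sum_k\gamma_k+\delta,\ V\Big),$$
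with known $V$ and unknown bias $\delta$.

**Theorem 3 (Optimal borrowing).**

(a) *Assume (6). Given any borrowing design, replace it by the design of Theorem 1(a) with parameters $\theta(H)$, $a(H)$, $b=0$ and level $\alpha(H)$. Assurance does not decrease. For every law of $H$, the new false-claim probability on $\Theta$ is at most the original Type I error under that law.*

(b) *Let $p=s/K$, $\bar\delta\in[0,\infty]$ and $d=(p-2\bar\delta)^+$. Consider borrowing designs with Type I error at most $\alpha$ whenever $|\delta|\le\bar\delta$. Their smallest selection power over the configurations $P_S$ with $|S|=s$ and $|\delta|\le\bar\delta$ is maximized by the leader rule with $\theta=0$ and the test*
$$X_T-pI_T+dH/V>c',$$
*where $c'$ gives worst-case Type I error $\alpha$. The maximum exceeds $\Pi(\alpha,T,p)$ if and only if $\bar\delta<p/2$.*

(c) *Let the prior be exchangeable and give positive mass to at least two values of $|S|$. Compute assurance with $\delta=0$. The design in (a) with $\alpha(H)\equiv\alpha$ has false-claim probability at most $\alpha$ on $\Theta$ for every bias. Its assurance is strictly greater than that of every level-$\alpha$ design that ignores $H$. No design with Type I error at most $\alpha$ for all $\delta$ has assurance above*
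$$\sum_s\pi(|S|=s)\,\Pi(\alpha,T,s/K),$$
*and the design just described approaches this ceiling as $V\to0$.*

The proof is in Appendix C.

The historical log-likelihood ratio for an ATE of $p$ against $0$ is $pH/V$ plus a constant. Part (b) therefore prescribes a power prior with the fixed weight $(1-2\bar\delta/p)^+$. Part (c) shows what survives of the impossibility result. Under strict error control, history cannot beat a design that already knows $p$, but it can tell the trial which $p$ to test for.

### 2.6 The Full Effective Subspace for a Binary Biomarker

Let $K=2$, and suppose the trial reports a set $\hat S\subseteq\{1,2\}$. Take any positive weights $w_S$ on the four configurations. These may depend on historical data, and $w_\emptyset$ is the multiplier for Type I error. Put $\chi_k=1$ if $k\in S$ and $\chi_k=-1$ otherwise. The weights can be written uniquely as
$$w_S=C\exp\{\beta\chi_1\chi_2+(\chi_1\theta_1+\chi_2\theta_2)/2\}.$$

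**Theorem 4 (Optimal generalized power).** *Among all designs, $\sum_Sw_SP_S(\hat S=S)$ is maximized by enrolling from the subgroup with the smaller $|\theta_k+y_k|$ and reporting the set that maximizes $w_Se^{y_S(T)}$.*

The proof is in Appendix D. This result concerns the four design configurations only.

### 2.7 Patient-Level Implementation

In practice the leader is updated after each of $N$ sampling units.

**Proposition 1 (Discrete trials).**

(a) *With normal outcomes, run the prevalence-weighted rule pair by pair. Compute (5) with the minimum of $U$ taken over the analysis times, including time $0$. For every $N$, the false-claim probability is at most $\alpha$ on $\Theta$.*

(b) *For general outcomes, let $\xi=\xi_{k,N}$ be the log-likelihood ratio of one unit from subgroup $k$. Suppose that under the null, for each $k$,*
$$Ee^{\xi}=1,\qquad NE\xi^2\to T,\qquad NE|\xi|^3e^{2|\xi|}\to0.\tag{7}$$
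*Then every sequence of trials with limiting Type I error at most $\alpha$ has $\limsup J$ at most the optimum in Theorem 1(a). The discrete leader rule with the same $\lambda$ has Type I error tending to $\alpha$ and attains that optimum in the limit.*

The proof is in Appendix E. Condition (7) covers binary outcomes under local alternatives, with specified baseline risks and equal limiting information in each subgroup.

## 3 Operating Characteristics

Table 1 evaluates Theorem 2(c), so no simulation is involved. The number of pairs needed is $2\sigma^2T/\Delta^2$.

The comparator divides the sample equally among $K=1/p$ subgroups, one of which benefits, and tests the largest statistic. It needs information at least
$$K\{\Phi^{-1}((1-\alpha)^{1/K})+\Phi^{-1}(0.8)\}^2.$$

**Table 1.** Information needed for selection power $0.80$ at $\alpha=0.025$.

| $p$ | Minimum $T$ over all designs | Critical value $c$ | Equal allocation (lower bound) |
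|---|---|---|---|
| 1 | 7.85 | 1.57 | 7.85 |
| 1/2 | 12.0 | 1.85 | 19.0 |
| 1/4 | 19.0 | 2.02 | 44.5 |
| 1/10 | 38.7 | 2.08 | 133 |

With two subgroups, optimal enrichment saves about 37% of the patients. No design can save more.

## 4 Obstructive Sleep Apnea Trial

The sleep apnea example of Maleyeff et al. (2026) has at most 300 patients and two equally prevalent subgroups. The standardized benefit is $0.47$ in one subgroup, with harm of the same size in the other. Treating the variance as known gives $T\approx16.6$, and this configuration lies in $\Theta_{1/2}$.

Without historical data, Theorem 2(a) guarantees selection power of about $0.91$ at $\alpha=0.025$ and $0.86$ at $\alpha=0.01$. Their reported generalized power is $0.77$ at Type I error $0.06$ without borrowing, and $0.90$ at Type I error $0.01$ with borrowing.

Their design has one interim analysis and can stop early, so the comparison is at equal maximum sample size only. On that basis, improving enrollment gives a gain comparable to that from borrowing, with no assumption about earlier trials.

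## 5 Discussion

For normal outcomes and a fixed maximum sample size, the enrichment problem has an exact solution for any number of subgroups. Enrollment follows the leader, and the final test depends on the fraction of the population expected to benefit. A historical ATE belongs in that test. Historical information changes enrollment only when it distinguishes between subgroups.

The results have several limits.

- **Intermediate effects.** The error and power guarantees exclude effects strictly between $0$ and $\Delta$, although the upper bounds apply to all designs. Strong error control over all of $\mathbb R^K$, as imposed by Rosenblum et al. (2020), may need a larger sample.
- **Information rates.** Exact optimality requires the same standardized design effect in each subgroup.
- **Prevalences.** With unequal prevalences, Theorem 2(a) is a guarantee, and we do not claim it is optimal for each fixed partition.
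- **Early stopping.** We optimize futility stopping, but not expected sample size under alternatives.
- **Logistics.** Outcome delays and screening costs are not modeled. Delays can only reduce attainable power, so $\Pi$ remains a benchmark for practical designs.

## Supplementary Materials

### Appendix A. Proof of Theorem 1

We first solve a lattice problem by an interchange argument of the kind used by Feldman (1962) and Castañon (1995). We then transfer the solution to arbitrary designs.

For $h>0$, let $p_h=1/(1+e^h)$, let $e_k$ be the $k$th unit vector, and put
$$\mathcal A_kg(z)=p_h\,g(z+he_k)+(1-p_h)\,g(z-he_k),\qquad \mathcal Mg=\max_k\mathcal A_kg .$$
The operators $\mathcal A_k$ commute and fix each function $e^{z_S}$.

Let $\mathcal C_h$ be the class of symmetric functions $g$ on $\mathbb R^K$ with two properties:

1. $g$ is a maximum of finitely many functions $\sum_Sc_Se^{z_S}$ with $c_S\ge0$ for $S\ne\emptyset$.
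2. $\mathcal Mg(z)=\mathcal A_ig(z)$ whenever $z\in h\mathbb Z^K$ and $z_i$ is a maximal coordinate.

Property 1 makes $g$ convex and coordinatewise nondecreasing, and gives $\mathcal A_kg\ge g$. It is preserved by $\mathcal M$, with the same bound on $|c_S|$, because the new coefficients are convex combinations of the old ones.

**Lemma A1.** *$F\in\mathcal C_h$. If $g\in\mathcal C_h$ and $c\ge0$, then $\mathcal Mg$ and $(g-c)^+$ belong to $\mathcal C_h$.*

*Proof.* Only property 2 needs checking. By symmetry it suffices to compare $\mathcal A_j$ with $\mathcal A_1$ when $z_1$ is maximal and $z_j\le z_1-h$. Coordinate 1 is then still maximal at $z\pm he_j$.

We have
$$F_1-F_k=(e^{z_1}-e^{z_k})\sum_{S\not\ni1,k}a_{|S|+1}e^{z_S}.$$
So $F=F_k$ for any leader $k$, and $\mathcal A_jF(z)=F(z)\le\mathcal A_1F(z)$.

Next, at $z$,
$$\mathcal A_j\mathcal Mg=\mathcal A_j\mathcal A_1g=\mathcal A_1\mathcal A_jg\le\mathcal A_1\mathcal Mg .$$

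Finally, let $\tilde g=(g-c)^+$. If $g(z-he_j)\ge c$, monotonicity gives
$$\mathcal A_j\tilde g=\mathcal A_jg-c\le\mathcal A_1g-c\le\mathcal A_1\tilde g.$$
Otherwise
$$\mathcal A_j\tilde g(z)=p_h\tilde g(z+he_j)\le p_h\tilde g(z+he_1)\le\mathcal A_1\tilde g(z).$$
The first inequality in the last display holds because $\tilde g$ is symmetric and convex, and $z+he_j$ is a convex combination of $z+he_1$ and its $(1,j)$ transposition. ∎

Thus, for $g\in\mathcal C_h$ and a lattice point $\theta$, $\mathcal M^ng(\theta)$ is the expected value of $g$ after $n$ steps of the lattice leader rule.

**Lemma A2.** *Start at $\theta^N\to\theta$. At each of $N$ steps, add to a maximal coordinate $k$ an independent copy of $\xi_{k,N}$, where (7) holds with $t$ in place of $T$. The ordered final vector converges in law to the ordered $\Psi_\theta(X_t,I_t)$ under $P_0$. The final values $e^{z_S}$ have bounded second moments.*

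*Proof.* Expanding the exponential in (7) gives $NE\xi\to-t/2$ and $Ee^{2\xi}=1+O(1/N)$. The latter bounds the second moments. By the martingale functional central limit theorem, the running sum $U^N$ of the steps converges to Brownian motion with drift $-\frac12$. The largest absolute step $\varepsilon$ tends to zero in probability.

Let $m$ be the minimum over time of $\max_kz_k$. Coordinates with $\theta^N_k<m$ never move, and the others never fall below $m-\varepsilon$. When the minimum is attained, all coordinates are at most $m$. Therefore
$$-\min U^N=\sum_k(\theta^N_k-m)^++O(K\varepsilon).$$

After that time at most one coordinate exceeds $m$, since such a coordinate is the leader and is the only one to move. At the end, each non-leader is thus within $\varepsilon$ of $\theta^N_k\wedge m$, and the leader has $\theta^N_k\ge m$. The leader's value is determined by $\sum_kz_k=\sum_k\theta^N_k+U^N$.

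The function $m(i)$ is 1-Lipschitz. Hence, up to permutation and an error $O(K^2\varepsilon)$, the final vector is $\Psi_{\theta^N}$ evaluated at the walk's own $(X,I)$. Continuity of $\Psi$ completes the proof. ∎

Let $\mathcal C$ be the class of pointwise limits, as $h\to0$, of functions $g_h\in\mathcal C_h$ with uniformly bounded coefficients. It contains $F$ and is closed under $G\mapsto(G-c)^+$. Its members are symmetric and nondecreasing.

**Lemma A3.** *If $G\in\mathcal C$ and $t>0$, then $Q_tG\in\mathcal C$. For every design and $0\le t<t'\le T$,*
$$E_0[G(z(t'))\mid\mathcal F_t]\le Q_{t'-t}G(z(t)),$$
*with equality for the leader rule.*

*Proof.* Put $\omega(z)=\sum_Se^{z_S}$. Under any design, $\omega(z(t))$ is a square-integrable $P_0$-martingale.

The functions $\mathcal M^ng_h$ and their almost-everywhere gradients are $O(\omega)$, uniformly in $n$ and $h$. In particular, $g_h\to G$ locally uniformly. The lattice step satisfies (7) when $nh^2\to t$. Replacing $\theta$ by a nearest lattice point and applying Lemmas A1 and A2 gives
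$$\mathcal M^ng_h(\theta)\to Q_tG(\theta)\qquad\text{whenever }nh^2\to t.\tag{A1}$$
Hence $Q_tG\in\mathcal C$.

Let $\varphi$ be a smooth probability density with compact support in $(0,\varepsilon)\times(-\varepsilon,\varepsilon)^K$. For $r\ge0$, define
$$\Gamma(r,z)=\iint\mathcal M^{\lfloor(r+r')/h^2\rfloor}g_h(z+x)\,\varphi(r',x)\,dr'\,dx .$$
The inequalities $\mathcal M^{n+1}g_h\ge\mathcal A_k\mathcal M^ng_h$ hold on all of $\mathbb R^K$, and $\mathcal A_k$ commutes with translations. So $\Gamma(r+h^2,\cdot)\ge\mathcal A_k\Gamma(r,\cdot)$ for every $k$.

Derivatives of $\Gamma$ up to order three are bounded by $C_\varepsilon\omega$, uniformly in $h$ and $r$. Taylor expansion gives, after enlarging $C_\varepsilon$,
$$\partial_r\Gamma\ge\tfrac12(\partial_k^2-\partial_k)\Gamma-C_\varepsilon h\,\omega\qquad\text{for every }k.\tag{A2}$$
Since $\sum_kdn_k=dt$, Itô's formula yields
$$E_0[\Gamma(0,z(t'))\mid\mathcal F_t]\le\Gamma(t'-t,z(t))+C_\varepsilon hT\,\omega(z(t)).$$

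The sequence $\mathcal M^ng_h$ increases with $n$. So, with $C'$ independent of $h$ and $\varepsilon\le1$,
$$\Gamma(0,\cdot)\ge g_h-C'\varepsilon\omega,\qquad\Gamma(r,\cdot)\le\mathcal M^{\lfloor(r+\varepsilon)/h^2\rfloor}g_h+C'\varepsilon\omega .$$
Let $h\to0$ using (A1), and then let $\varepsilon\to0$. Dominated convergence proves the inequality.

Equality for the leader rule follows from (3), restarted at time $t$, and the independent increments of $U$. ∎

**Proof of part (a).** By (1), $J=E_0[F_D(z(T));D\ne0]$. For every $\lambda\ge0$, Lemma A3 gives
$$J-\lambda P_0(D\ne0)\le E_0(F(z(T))-\lambda)^+\le Q_T(F-\lambda)^+(\theta).\tag{A3}$$
Equality holds for the leader rule with the test $F>\lambda$.

The function $F(\Psi_\theta(x,i))$ is positive and strictly increasing in $x$, and $(X_T,I_T)$ has a density. Thus the test statistic has no atoms, and some $\lambda>0$ gives Type I error exactly $\alpha$. Part (a) follows from (A3).

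**Proof of part (b).** Each $G_l$ belongs to $\mathcal C$. On $\{\tau\ge t_l\}$, let
$$R_l=E_0\big[(F_D(z(T))-\lambda)1\{D\ne0\}-\eta(\tau-t_l)\mid\mathcal F_{t_l}\big].$$
Clearly $R_L\le G_L(z(T))$. For $l<L$, stopping gives $R_l=0$, while continuing gives
$$R_l=E_0[R_{l+1}\mid\mathcal F_{t_l}]-\eta(t_{l+1}-t_l).$$
Backward induction and Lemma A3 show that $R_l\le G_l(z(t_l))$. The objective is therefore at most $Q_{t_1}G_1(\theta)-\eta t_1$. The stated design gives equality at every step.

**Proof of part (c).** By (3) and monotonicity of $F$ and the $G_l$, the event of making a claim is increasing in the values of $X$ and decreasing in those of $I$.

First let $\gamma\le0$. Under $P_\gamma$, the process $U^0=U-\sum_k\gamma_kn_k$ is Brownian motion with drift $-\frac12$, and $U^0-U$ is nondecreasing. Since $X_t=\max_{r\le t}(U_t-U_r)$, we have $X\le X^0$ and $I\ge I^0$ at all times. Hence $P_\gamma(D\ne0)\le P_0(D\ne0)$.

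For general $\gamma\in\Theta$, put $S=\{k:\gamma_k\ge1\}$ and $\gamma'=\gamma\wedge0$. On a false claim, every $k\in S$ is a non-leader at $T$, so $y_k(T)\le0$. On that event,
$$\frac{dP_\gamma}{dP_{\gamma'}}=\exp\sum_{k\in S}\big\{\gamma_ky_k+\tfrac12\gamma_k(1-\gamma_k)n_k\big\}\le1 .$$
The false-claim probability is thus at most $P_{\gamma'}(D\neq0)\le P_0(D\ne0)$. ∎

### Appendix B. Proofs of Theorem 2 and Corollary 1

For standard Brownian motion $B$ on $[0,t]$, put $j=-\min B$ and $\zeta=B_t+2j$. By the reflection principle, $(\zeta,j)$ has density $(2\zeta/t)\phi_t(\zeta)$ on $0<j<\zeta$.

**Error control.** Under $P_0$, the drift changes this density, at $t=T$, to $g_T(\zeta)e^{j-\zeta}$. Also $X_T-pI_T=\zeta-(1+p)j$. Integrating over $j<j_c(\zeta)$ gives the first formula in (4).

The proof of Theorem 1(c) applies unchanged. Indeed, (5) is monotone in $(X,I)$, and non-leaders have $y_k=-\rho_kI\le0$.

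**Conditional power.** Fix $\gamma\in\Theta_p$, and put $S=\{k:\gamma_k\ge1\}$ and $q=\rho_S\ge p$. Let $\chi_k=1$ on $S$ and $\chi_k=-1$ elsewhere.

Suppose that time $t$ remains and the current state is $X=x$, $I=i$. Let $f^+(t,x,i)$ and $f^-(t,x,i)$ be the conditional probabilities of $D\in S$ under $P_S$, when the current leader is in $S$ and outside $S$ respectively.

Under $P_*$, the future increment of $U$ is a standard Brownian motion $B$. The likelihood ratio of $P_S$ to $P_*$ over the remaining time is
$$\exp\Big\{\tfrac12\sum_k\chi_k(\text{increment of }y_k)-t/8\Big\}.$$
By (2) there are two cases.

- If $j<x$, the leader and $I$ do not change, and the final value of $X$ is $x+\zeta-2j$. For a leader in $S$, the likelihood ratio is $e^{\zeta/2-t/8-j}$.
- If $j>x$, then $I$ increases by $\ell=j-x$ and the final value of $X$ is $\zeta-j$. The final leader lies in $S$ with $P_*$-probability $q$, independently of $B$. On that event the likelihood ratio is $e^{\zeta/2-t/8-q\ell}$, multiplied by $e^{-x}$ if the current leader is in $S$.

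In both cases, a claim is made exactly when
$$\zeta-2j+x+(1-p)(j-x)^+>c+pi.$$
The left side decreases in $j$ and increases in $x$. Let $j^*$ be the supremum of the $j\in[0,\zeta]$ satisfying this inequality, or $0$ if there are none. Integration over $j$ gives
$$f^+=\int_0^\infty g_t(\zeta)\big[1-e^{-(j^*\wedge x)-q(j^*-x)^+}\big]d\zeta,\qquad f^-=\int_0^\infty g_t(\zeta)\big[1-e^{-q(j^*-x)^+}\big]d\zeta .\tag{B1}$$

Now $j^*$ is nondecreasing in $x$, and $(j\wedge x)+q(j-x)^+$ is nondecreasing in both arguments. So $f^+$ is nondecreasing in $x$. On the other hand,
$$(j^*-x)^+=\Big[\min\Big\{\zeta-x,\frac{\zeta-x-c-pi}{1+p}\Big\}\Big]^+,$$
so $f^-$ is nonincreasing in $x$. The two functions agree at $x=0$.

For regularity, rewrite them in terms of the final value $x'$ of $X$:
$$f^-=\iint_{x',\ell>0,\ x'-p\ell>c+pi}g_t(x+x'+\ell)\,qe^{-q\ell}\,dx'\,d\ell,$$
$$f^+=e^{-x}f^-+\int_{(c+pi)^+}^\infty\{\phi_t(x'-x)-\phi_t(x'+x)\}e^{(x'-x)/2-t/8}\,dx' .$$
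For $t>0$ they are $C^2$ in $x$ and $C^1$ in $(t,i)$. There is no kink at $c+pi=0$, because the last integrand vanishes at $x'=0$.

**Least favorable configuration.** By the Markov property, $M_t=P_S(D\in S\mid\mathcal F_t)$ equals
$$f^-(T-t,0,I_t)+\sum_k\big\{f^{\chi_k}(T-t,x_k(t),I_t)-f^{\chi_k}(T-t,0,I_t)\big\}.$$
Apply Itô's formula, using $x_k=y_k+\rho_kI$. Since $M$ is a continuous $P_S$-martingale, the finite-variation terms cancel. On $[0,T)$ this leaves
$$dM=\sum_k\partial_xf^{\chi_k}(T-t,x_k,I)\,\big(dy_k-\tfrac12\chi_k\,dn_k\big).$$

The measures are equivalent, so this identity also holds under $P_\gamma$. There the drift of $M$ is
$$\sum_k\partial_xf^{\chi_k}\,(\gamma_k-1\{k\in S\})\,dn_k\ge0,$$
because the two factors in each term have the same sign. Thus $M$ is a bounded submartingale, and it converges to $1\{D\in S\}$ as $t\uparrow T$. By (B1),
$$P_\gamma(D\in S)\ge M_0=\int_0^\infty g_T(\zeta)(1-e^{-qj_c(\zeta)})\,d\zeta\ge\Pi .$$
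This proves (a). Equality holds at $P_S$ when $q=p$.

**Upper bound.** In Theorem 1 take $\theta=0$ and $a_s=1/\binom Ks$, with all other weights zero. Then $F(\Psi_0(x,i))=pe^{x-pi}$. The optimal design is therefore the one in (5), and its value is $\Pi$. This proves (b).

**Closed form.** For $c\ge0$, we have $j_c(\zeta)=(\zeta-c)^+/(1+p)$. Substitute this into (4) and use
$$\int_c^\infty\frac{2\zeta}Te^{b\zeta}\phi_T(\zeta)\,d\zeta=2e^{bc}\phi_T(c)+2be^{b^2T/2}\,\Phi\Big(b\sqrt T-\frac c{\sqrt T}\Big)$$
with $b=\frac12,\ \frac\kappa2,\ -\frac12$. The terms in $\phi_T(c)$ cancel, leaving the stated formulas.

Both integrals in (4) decrease strictly in $c$, and the formulas show that they sum to one at $c=0$. This proves (c). ∎

**Proof of Corollary 1.** Take $\theta=0$ and $b_s=1/\binom Ks$, with all other weights zero. Under the leader rule, $F(z(T))=\Lambda$ and $E_0\Lambda=1$. By (A3) with $\lambda=1$, every design has risk at least
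$$1-E_0(\Lambda-1)^+=E_0\min(1,\Lambda).$$
The leader rule with the test $\Lambda>1$ attains this bound, since by symmetry its power is the same for all $S$ of size $s$. ∎

### Appendix C. Proof of Theorem 3

**(a)** Condition on $H$ and apply Theorem 1(a) and (c), then integrate over $H$. If $\alpha(H)=1$, always claim the leader, which is (A3) with $\lambda=0$. If $\alpha(H)=0$, equivalence of the measures shows that no claim is ever made.

**(b)** Suppose first that $\bar\delta<p/2$. Pair the null with $\delta=\bar\delta$ and the alternatives with $\delta=-\bar\delta$. The likelihood ratio $\mathcal L(H)$ of the historical data is then proportional to $e^{dH/V}$.

Apply (A3) conditionally on $H$, with $a_s=\mathcal L(H)/\binom Ks$ and all other weights zero, and integrate under the null law of $H$. It follows that the stated design maximizes average selection power for this pair of biases at level $\alpha$.

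Its test is increasing in $H$, so these two biases are least favorable. Its power is the same for all $S$ of size $s$. It is therefore maximin. It differs from (5) with positive probability, so uniqueness in the Neyman–Pearson lemma makes its power strictly greater than $\Pi$.

If $\bar\delta\ge p/2$, take $\delta=p/2$ under the null and $\delta=-p/2$ under the alternatives. Then $H$ has the same law in both cases and is merely a randomization. Theorem 2(b) bounds the power by $\Pi$, which (5) attains.

**(c)** Error control follows from (a). By Theorem 1, a best design that ignores $H$ is the leader rule with a test $\psi$ based on $(X_T,I_T)$. Suppose borrowing did not strictly improve its assurance. Then $\psi$ would be optimal for the posterior weights for almost every $H$.

As $H\to\pm\infty$, the posterior concentrates on the largest or smallest supported size. Call the corresponding fractions $p_1\ne p_2$. The optimal value is continuous in the weights, so $\psi$ would be optimal for both fractions.

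By Neyman–Pearson uniqueness, the regions $\{x-p_1i>c_1\}$ and $\{x-p_2i>c_2\}$ would then agree almost everywhere on the positive quadrant. This is impossible, because $(X_T,I_T)$ has a positive density there, $0<\alpha<1$, and the boundaries have different slopes.

For the ceiling, fix $s$. The law $N(s/K,V)$ of $H$ also occurs under the null, with $\delta=s/K$. A design that is valid for all $\delta$ is therefore, under this law, a randomized level-$\alpha$ design. Theorem 2(b) applies, and we average over $s$.

Finally, round $KH$ to the nearest size $s$ and use (5) with $p=s/K$. This has conditional level $\alpha$ and approaches the ceiling as $V\to0$. The design in (a) does at least as well. ∎

### Appendix D. Proof of Theorem 4

Let $z=\theta+y$, $u=z_1+z_2$ and $v=z_1-z_2$. Under $P_*$, each of $u$ and $v$ is a standard Brownian motion, whatever the design. Since $dP_S/dP_*=\exp\{(\chi_1y_1+\chi_2y_2)/2-T/8\}$,
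$$\sum_Sw_SP_S(\hat S=S)\le Ce^{-T/8}E_*\max\big\{e^{\beta+|u_T|/2},\,e^{-\beta+|v_T|/2}\big\},$$
with equality for the stated reporting rule. By integration of tail probabilities, it suffices to minimize
$$P_*(|u_T|\le a,\ |v_T|\le b)\tag{D1}$$
for all $a,b>0$ simultaneously.

We show that any design with $|u|+|v|$ nondecreasing does so. Put $r=a+b$. If $|u_0|+|v_0|\ge r$, such a design makes (D1) zero. Otherwise define
$$\psi_1(t,u)=P(u+B_t\in[-a,a]+2r\mathbb Z),\qquad\psi_2(t,v)=P(v+B_t\in[-b,b]+2r\mathbb Z).$$
Both functions are even, and $\psi_2(t,v)=1-\psi_1(t,r-v)$ for $t>0$. For every design,
$$M_t=\psi_1(T-t,u_t)+\psi_2(T-t,v_t)-1$$
is therefore a bounded martingale that vanishes when $|u_t|+|v_t|=r$.

Let $\nu$ be the first such time. On $\{\nu>T\}$, the conditions $|u_T|\le a$ and $|v_T|\le b$ cannot both fail, so $M_T$ is the indicator that both hold. Optional stopping gives
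$$M_0=P_*(|u_T|\le a,\ |v_T|\le b,\ \nu>T).$$
Thus (D1) is at least $M_0$, which does not depend on the design. Equality holds when $|u|+|v|$ is nondecreasing.

It remains to construct such a design, which we do by a mirror coupling. Let $|u|$ and $|v|$ be the Skorokhod reflections at zero of $|u_0|+B$ and $|v_0|-B$. Their sum is nondecreasing. Retain the initial signs, and give all later excursions independent fair signs.

Then $u$ and $v$ are martingales in their joint filtration, with
$$d\langle u\rangle=d\langle v\rangle=dt,\qquad d\langle u,v\rangle=-\operatorname{sgn}(uv)\,dt.$$
Consequently $z_1=(u+v)/2$ and $z_2=(u-v)/2$ are orthogonal martingales, with $dn_1=1\{uv<0\}\,dt$ and $dn_2=1\{uv>0\}\,dt$. Since $uv=z_1^2-z_2^2$, this design enrolls from the subgroup with the smaller $|z_k|$. ∎

### Appendix E. Proof of Proposition 1

**(a)** Embed the trial in Brownian motion. The statistic in (5) equals
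$$\max_r\{(U_T-U_r)+pU_r\}.$$
It increases if the maximum is taken over all times rather than the analysis times. For $\gamma\le0$, it increases again when $U$ is replaced by $U^0$ from Appendix A. Hence the rejection probability is at most $\alpha$ on $H_0$.

At each analysis at most one $y_k$ is positive, because a positive coordinate is the leader and only the leader moves. Non-leaders therefore have $y_k\le0$. The change of measure in the proof of Theorem 1(c) extends the bound to $\Theta$.

**(b)** Use the function $\Gamma$ of Lemma A3 for $G=(F-\lambda)^+$. Taylor expansion, (7) and (A2) bound the conditional expected change in $\Gamma(T-iT/N,z)$ at step $i$ by
$$\{C_\varepsilon hT+o(1)\}\,\omega(z)/N,$$
uniformly in the subgroup chosen. The process $\omega(z)$ is a martingale. Sum over the steps, and let $N\to\infty$, $h\to0$ and $\varepsilon\to0$ in that order. This gives
$$\limsup E_0G(z)\le Q_TG(\theta)$$
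for the final state $z$. The first inequality in (A3) now yields the upper bound.

For the leader rule, Lemma A2 gives convergence in law and uniform integrability of $F(z)$. The limit has no atom at $\lambda$, so both the Type I error and $J$ converge as claimed. ∎
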